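\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\p}{\partial}
\newcommand{\En}{\mathcal E}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\SU}{\mathrm{SU}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Minimizing cones over rational curves]{Minimizing cones over rational curves in Hermitian symmetric spaces}
\author{Claude}
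\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp Lipschitz bound for holomorphic spheres in a compact Hermitian symmetric space whose radial extensions minimize the Dirichlet energy, and deduce that such spheres are totally geodesic. This extends the Brezis-Coron-Lieb theorem, for stable links, to targets of every rank.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of main result}

A map $U \in W^{1,2}(\Omega, N)$ from a domain $\Omega \subset \R^3$ to a closed Riemannian manifold is \emph{minimizing} if it has the least \emph{Dirichlet energy}
$$\En(U;\Omega) = \int_\Omega |dU|^2 \, dx$$
among maps with its boundary values. The singularities of such a map are isolated \cite{SU1}. Each is modeled on a minimizing \emph{cone}
$$\hat u(x) = u\left( x/|x| \right),$$
where $u : S^2 \to N$ is a nonconstant harmonic map, called the \emph{link}. It is a classical problem to determine which links can occur.

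For $N = S^2$, Brezis, Coron, and Lieb \cite{BCL} showed that the link must be an isometry. For $N = \C\PP^n$, Fujioka \cite{Fujioka} conjectured that it must be an isometry onto a projective line. This was proved recently by Zheng \cite{Zheng} and by Gianocca, Guerra, and Ziener \cite{GGZ}. Much less is known in higher rank. Zheng \cite{Zheng} has obtained degree bounds for Grassmannians, and shown that links in $\Gr(2,4)$ are holomorphic or antiholomorphic of degree at most three. This paper treats \emph{stable} links, those with nonnegative second variation on $S^2$, in all Hermitian symmetric spaces of compact type.

The irreducible spaces in this class are the Grassmannians, the quadrics, the spaces $\mathrm{Sp}(n)/\mathrm U(n)$ and $\mathrm{SO}(2n)/\mathrm U(n)$, and two exceptional spaces. We scale the metric so that the largest holomorphic sectional curvature is one. If $N$ has rank $r$, then every tangent vector is tangent to a \emph{polysphere}, i.e., a totally geodesic complex submanifold isometric to a product of $r$ unit spheres. The \emph{spectral norm} $\|\cdot\|$ of the vector is the length of the longest of its $r$ components. A \emph{diagonal sphere} of degree $d$ is a holomorphic map into a polysphere of the form
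$$\omega \mapsto (\underbrace{\omega, \ldots, \omega}_{d}, \omega_0, \ldots, \omega_0), \qquad 1 \leq d \leq r.$$
In a Grassmannian, this is the sum of $d$ copies of the tautological line over $\C\PP^1$ and a fixed subspace.

There are several reasons to consider this problem.

\begin{enumerate}[label=\arabic*., wide, labelwidth=!, labelindent=15pt]
\item By a theorem of Li \cite{Li}, only stable links occur for generic boundary data. A result on stable links therefore describes every singularity of a typical minimizer.

\item The cone over any holomorphic sphere satisfies the stability inequality. It can only be excluded by a competitor that splits the singularity, and this competitor must be efficient enough to detect an arbitrarily small departure from a diagonal sphere.

\item The higher-rank problem does not reduce to the projective one. Although $N$ embeds isometrically in a projective space, the competitors of \cite{GGZ, Zheng} need not take values in $N$. Moreover, the proof in \cite{GGZ} treats low and high degrees separately, which becomes impractical as the rank grows. Our argument is the same for all degrees and all targets.
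\end{enumerate}

For a holomorphic map $u$, we write $\|du\|$ for the spectral norm of the image of a unit tangent vector. Our results are as follows.

\begin{thm}\label{thm:main}
Let $N$ be an irreducible Hermitian symmetric space of compact type, of rank $r$.

\vspace{2mm}

\noindent (a) If $u : S^2 \to N$ is holomorphic and $\hat u$ is minimizing, then $\|du\| \leq 1$ everywhere.

\vspace{2mm}

\noindent (b) If $u : S^2 \to N$ is a nonconstant stable harmonic map and $\hat u$ is minimizing, then $u$ is a diagonal sphere, up to a reflection of $S^2$. In particular, $u$ is totally geodesic and $1 \leq |\deg u| \leq r$.

\vspace{2mm}

\noindent (c) Let $\Omega \subset \R^3$ be a bounded smooth domain. For generic $\varphi \in C^\infty(\p \Omega, N)$, every minimizing map with boundary values $\varphi$ has a link as in (b) at each of its singular points. It has at least $|\deg \varphi|/r$ singular points.
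\end{thm}

Here a generic set is one containing a countable intersection of open dense sets. Part ($c$) combines part ($b$) with \cite{Li}. Reducible targets can be treated one factor at a time, since minimality and stability pass to the components of a map into a product.

The bound in ($a$) is attained in every $N$: the cone over a projective line is minimizing even as a map into the ambient projective space \cite{Fujioka}. Two questions are not settled here. We do not exclude unstable links for nongeneric boundary data, and we do not prove that the diagonal spheres of degree $d \geq 2$ have minimizing cones.

The use of a path of rational maps to split a singularity goes back to \cite{BCL}. Competitors with two singular points appear in \cite{GGZ, Zheng}, and prolate spheroidal coordinates are used in \cite{GGZ}. The new step is to split off one unit of degree at a maximum point of $\|du\|$, along a path that is \emph{pointwise} slower than the dilation of $S^2$. The resulting competitor can be compared with a translate of $x/|x|$, and translation costs no energy. A gap theorem then converts the Lipschitz bound into rigidity.

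\section{Spectral norm and elliptic gap theorem}\label{sec:gap}

Write $N = G/K$ with $G$ compact, simple, and simply connected. Let $\g$ and $\kk$ be the complexified Lie algebras. We use the following standard facts; see \cite[Ch.~VIII]{Helgason}, \cite{Wolf}, \cite[Ch.~5]{Mok}, and \cite{NT}.

\begin{enumerate}[label=(F\arabic*), leftmargin=*]
\item There is an element $\xi \in \kk$, with $i\xi$ generating the center of $K$, such that $\ad \xi$ has eigenvalues $-1,0,1$ and eigenspaces $\pp^-, \kk, \pp^+$. The subalgebras $\pp^\pm$ are abelian, and irreducible under $K$. The minimal equivariant embedding realizes $N$ as the orbit, under both $G$ and $G^\C$, of a point $o = [e] \in \PP(V)$. Here $V$ is a unitary representation of $G$, $|e| = 1$, $\pp^- e = 0$, and $\kk e \subset \C e$. The map $Z \mapsto \exp(Z) o$ is a biholomorphism from $\pp^+$ onto an open subset of $N$.

\item Every $X \in \pp^+$ can be written as
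\begin{equation}\label{spectral}
X = \sum_{j=1}^r s_j E_j, \qquad s_1 \geq \cdots \geq s_r \geq 0,
\end{equation}
where $(E_1, \ldots, E_r)$ is a \emph{frame}, i.e., a $K$-conjugate of a list of normalized root vectors in $\pp^+$ for $r$ strongly orthogonal long roots. The triples $E_j$, $F_j = E_j^*$, $H_j = [E_j, F_j]$ are mutually commuting $\mathfrak{sl}_2$-triples. The orbit of $o$ under the corresponding group $\SU(2)^r$ is a polysphere.

\item Each $H_j$ has eigenvalues in $\{-1,0,1\}$ on $V$, and $H_j e = -e$.
\end{enumerate}

Fact (F3) holds because $V$ is dual to the fundamental representation of a long simple root, whose coefficient in every root is $0$ or $\pm 1$. It says that $V$ is a sum of trivial and standard representations of each $\SU(2)$ factor. Hence
\begin{equation}\label{nilpotent}
F_j^2 = 0, \qquad |F_j v| \leq |v| \quad (v \in V), \qquad F_i E_j e = \delta_{ij} e.
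\end{equation}

The metric on $N$ is induced by the Fubini-Study metric, in which a curve $[v(t)]$ has speed $2 |v \wedge \dot v|/|v|^2$. The factors of a polysphere are then unit spheres. If $\omega_N$ is the K\"ahler form, we set $\deg u = \frac{1}{4\pi} \int u^* \omega_N$. A holomorphic sphere of degree $d$ has energy $8 \pi d$.

Give $\g$ the $G$-invariant Hermitian inner product with $|E_j| = 1$. For $X \in \g$, let $X^+$ be its component in $\pp^+$, and let $X^\#(y) = \frac{d}{dt}\big|_{t=0} \exp(tX) y$ be the induced vector field on $N$. The map $X \mapsto \frac12 X^\#(o)$ identifies $\pp^+$ isometrically with $T_oN$. Under this identification,
\begin{equation}\label{vectorfield}
g_*^{-1} X^\#(g o) = 2 \left( \Ad_{g^{-1}} X \right)^+ \qquad (g \in G).
\end{equation}
In particular $|X^\#| \leq 2|X|$ on $N$. The spectral norm of (\ref{spectral}) is $\|X\| = s_1$.

\begin{lemma}\label{lemma:norm}
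(a) The function $\|\cdot\|$ is a well-defined $K$-invariant norm on $\pp^+$. If $E$ is a member of any frame, then $\re \langle X, E \rangle \leq \|X\|$.

\noindent (b) Let $Z \in \pp^+$, and let $F \in \pp^-$ with $|F| = 1$. Then
$$\left| F^\#(\exp(Z) o) \right| \leq \frac{2\|Z\|^2}{1 + \|Z\|^2}.$$
\end{lemma}

\begin{proof}
Fix a frame. The element $\xi_0 = \xi - \frac12 \sum H_j$ commutes with the $r$ triples. We may therefore decompose $\g$ orthogonally into irreducible $\SU(2)^r$-modules
$$M \cong \operatorname{Sym}^{m_1} \C^2 \otimes \cdots \otimes \operatorname{Sym}^{m_r} \C^2,$$
on each of which $\ad \xi_0$ is a scalar. The largest and smallest eigenvalues of $\ad \xi$ on $M$ differ by $\sum m_j$, so $\sum m_j \leq 2$.

($a$) For $X$ as in (\ref{spectral}), the eigenvalues of $\ad(X - X^*)$ on $M$ have the form $i \sum s_j w_j$ with $|w_j| \leq m_j$. Hence $\ad (X - X^*)$ has operator norm $2 s_1$, attained on the first triple. This proves the first claim. If $E, F, H$ is a triple from any frame, then $|H| = |E+F| = \sqrt 2$ and
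$$\langle [X - X^*, H], E + F \rangle = -2 \langle X - X^*, E - F \rangle = -4 \re \langle X, E \rangle.$$
The left side has modulus at most $4 \|X\|$, which proves the second claim.

($b$) Write $Z = \sum \tan(\theta_j/2) E_j$ with $\pi > \theta_1 \geq \cdots \geq \theta_r \geq 0$. Then $\exp(Z) o = g o$, where
\begin{equation}\label{polar}
g = \prod_j \exp \left( \tfrac{\theta_j}{2} (E_j - F_j) \right) \in G.
\end{equation}
The operator $\Ad_{g^{-1}}$ and the projections onto $\pp^\pm$ preserve each $M$. A module $M$ meets both $\pp^-$ and $\pp^+$ only if $\sum m_j = 2$, and the intersections are then its lowest and highest weight lines. The matrix coefficient of $g^{-1}$ between these lines has modulus
$$\prod_j \sin^{m_j}(\theta_j/2) \leq \sin^2(\theta_1/2).$$
Thus $|(\Ad_{g^{-1}} F)^+| \leq \sin^2(\theta_1/2)$, and the claim follows from (\ref{vectorfield}).
\end{proof}

We extend the spectral norm to $TN$ by $G$-invariance. The next estimate shows that $F^\#$ grows no faster than it does on the unit sphere.

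\begin{lemma}\label{lemma:growth}
Let $c : [0,T] \to N$ be a smooth curve with $c(0) = o$ and $\|\dot c\| \leq 1$. For $F \in \pp^-$ with $|F| = 1$, we have
$$|F^\#(c(T))| \leq 2 \sin^2 \left( \tfrac12 \min \{T, \pi\} \right).$$
\end{lemma}

\begin{proof}
Since $|F^\#| \leq 2$, we may assume $T < \pi$. Write $c(t) = \exp(Z(t)) o$ for as long as the curve remains in the chart of (F1). The function $\|Z(t)\|$ is locally Lipschitz.

Fix a time $t > 0$ at which it is differentiable, and choose a frame and $g$ for $Z(t)$ as in (\ref{polar}). By Lemma \ref{lemma:norm}$a$, the function $\|Z\| - \re \langle Z, E_1 \rangle$ is nonnegative. It vanishes at $t$, so
$$\frac{d}{dt} \|Z\| = \re \langle \dot Z, E_1 \rangle.$$
Since $\pp^+$ is abelian, $\dot c = \dot Z^\#(c)$. We also have $(\Ad_g E_1)^+ = \cos^2(\theta_1/2) E_1$. Then (\ref{vectorfield}) and Lemma \ref{lemma:norm}$a$ give
$$1 \geq \|\dot c\| \geq 2 \re \langle \Ad_{g^{-1}} \dot Z, E_1 \rangle = \frac{2}{1 + \|Z\|^2} \frac{d}{dt} \|Z\|.$$
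Hence $\|Z(t)\| \leq \tan(t/2)$. In particular, $c$ does not leave the chart on $[0,T]$, and Lemma \ref{lemma:norm}$b$ gives the result.
\end{proof}

The following gap theorem is an application of the Bochner formula of Eells and Sampson \cite{ES}.

\begin{thm}\label{thm:gap}
A nonconstant holomorphic map $u : S^2 \to N$ with $\|du\| \leq 1$ is a diagonal sphere.
\end{thm}

\begin{proof}
Let $X$ be the image of a unit tangent vector, with coefficients $s_j$ as in (\ref{spectral}). Then $|du|^2 = 2 \sum s_j^2$. The vectors $X$ and $JX$ are tangent to a totally geodesic product of unit spheres, so $\langle R(X, JX)JX, X \rangle = \sum s_j^4$. The Bochner formula reads
$$\frac12 \Delta |du|^2 = |\nabla du|^2 + 2 \sum_j s_j^2 (1 - s_j^2).$$
Integrating over $S^2$, we find that $\nabla du = 0$ and that each $s_j$ is $0$ or $1$. At any given point, $u$ therefore agrees to first order with a diagonal sphere. Both maps are totally geodesic, so they coincide.
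\end{proof}

\section{Basic energy identity}\label{sec:energy}

This section associates a competitor to a degenerating path of holomorphic spheres and computes its energy. The letters $C$ and $c$ denote positive universal constants.

Fix $p \in S^2$. Let $z$ be a holomorphic stereographic coordinate with $|z| = \tan(\theta/2)$, where $\theta$ is the distance from $p$. For $x \in \R^3 \setminus \{0\}$, we also write $z$ for the coordinate of $x/|x|$.

\begin{defn}\label{defn:degeneration}
Let $u : S^2 \to N$ be holomorphic of degree $d \geq 1$. A \emph{simple degeneration} of $u$ at $p$ is a family of holomorphic maps $u_t : S^2 \to N$, $0 \leq t \leq 1$, with $u_1 = u$, of the form
$$u_t = [z w(z) + \lambda(t) q(z)] \quad (t > 0), \qquad u_0 = [w(z)].$$
Here $\lambda$ is an increasing diffeomorphism of $[0,1]$, and $w, q$ are $V$-valued polynomials with $\deg q \leq \deg w = d-1$. We require that $w$, and $zw + \lambda q$ for each $\lambda \in (0,1]$, have no zeros in $\C$.
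\end{defn}

Thus $u_t$ has degree $d$ for $t > 0$, and $u_0$ has degree $d-1$. The map $(t, \omega) \mapsto u_t(\omega)$ is smooth except at $(0,p)$. We write $\dot u_t = \p_t u_t$. The basic example is the \emph{dilation} $z \mapsto z/t$ of $N = S^2$, whose speed is $2|z|/(t^2 + |z|^2)$.

Put $a = |x|$, $b = |x - p|$, and
$$\rho(x) = \frac{a + b - 1}{a + b + 1}.$$
This function is smooth on $\R^3 \setminus \{0,p\}$, takes values in $[0,1)$, and vanishes exactly on the segment $[0,p]$. Write $x = (x^\perp, x_3) \in \C \times \R$ with $x_3 = x \cdot p$, so that $z = x^\perp/(a + x_3)$. From $2x_3 = a^2 - b^2 + 1$ we obtain
$$2(a + x_3) = (a - b + 1)(a + b + 1), \qquad 2(b + x_3 - 1) = (a - b + 1)(a + b - 1).$$
It follows that, off the axis,
\begin{equation}\label{translate}
\frac{z}{\rho} = \frac{x^\perp}{b + x_3 - 1} \quad \text{is the coordinate of} \quad \frac{x - p}{|x - p|}.
\end{equation}
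Using $|x^\perp|^2 = b^2 - (x_3 - 1)^2$, we also get
\begin{equation}\label{quadratic}
\rho = |z|^2 h, \qquad h = \frac{a + x_3}{b + 1 - x_3}.
\end{equation}
The function $h$ is smooth near the open segment $(0,p)$.

\begin{lemma}\label{lemma:energy}
Let $u_t$ be a simple degeneration of $u$ at $p$. Let $\sigma : \R^3 \to [0,1]$ agree with $\rho$ on $B_2$, and be smooth and positive on $\{|x| > 1\}$. Then
$$U(x) = u_{\sigma(x)}\left(x/|x|\right)$$
is smooth on $\R^3 \setminus \{0,p\}$, and for $R \geq 1$ we have
\begin{equation}\label{energyidentity}
\En(U; B_R) = 8\pi (dR - 1) + \int_{B_R} |\nabla \sigma|^2 \, |\dot u_{\sigma}|^2 \, dx.
\end{equation}
\end{lemma}

\begin{proof}
Smoothness is clear away from the segment. Write $\lambda(t) = t \mu(t)$ with $\mu$ smooth. Near the open segment, (\ref{quadratic}) gives
\begin{equation}\label{nearsegment}
U = [w(z) + \bar z \, h \, \mu(\rho) \, q(z)],
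\end{equation}
which is smooth because $w(0) \neq 0$.

On a sphere $\p B_a$ with $a > 1$, we may deform $\sigma$ to $1$ through positive functions, so $U$ has degree $d$ there. For $a < 1$, replace $\sigma$ by $s \rho$ with $s \in [0,1]$. The analogue of (\ref{nearsegment}) shows that this is a homotopy from $U|_{\p B_a}$ to $u_0$, so the degree is $d-1$.

Let $e_1, e_2$ be an oriented orthonormal frame on $\p B_a$, and let subscripts denote derivatives in these directions. For any map into a K\"ahler manifold,
$$|U_1|^2 + |U_2|^2 = 2 \omega_N(U_1, U_2) + |U_1 + J U_2|^2.$$
Since each $u_t$ is holomorphic, away from the segment we have
$$U_1 + J U_2 = \sigma_1 \dot u_\sigma + \sigma_2 J \dot u_\sigma, \qquad \p_a U = (\p_a \sigma) \, \dot u_\sigma.$$
Therefore
$$\int_{\p B_a} |dU|^2 = 8 \pi \deg \left( U|_{\p B_a} \right) + \int_{\p B_a} |\nabla \sigma|^2 |\dot u_\sigma|^2$$
for $a \neq 1$. Integrating in $a$ yields (\ref{energyidentity}).
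\end{proof}

For the dilation, the last term of (\ref{energyidentity}) exactly balances the gain of $8\pi$.

\begin{lemma}\label{lemma:model}
The function
$$\Phi = |\nabla \rho|^2 \frac{4|z|^2}{(\rho^2 + |z|^2)^2}$$
satisfies $\int_{\R^3} \Phi \, dx = 8 \pi$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma:energy} to the dilation, with $\sigma = \rho$. By (\ref{translate}), $U = (x-p)/|x-p|$. In polar coordinates about $p$,
$$\En(U; B_R) = \int_{B_R} \frac{2 \, dx}{|x - p|^2} = 2 \int_{S^2} \left( \sqrt{R^2 - 1 + (p \cdot \omega)^2} - p \cdot \omega \right) d\omega = 8 \pi R + O(R^{-1}).$$
Compare with (\ref{energyidentity}) for $d = 1$, and let $R \to \infty$.
\end{proof}

\section{Lipschitz bound for minimizing links}\label{sec:lipschitz}

We now prove Theorem \ref{thm:main}$a$ in a quantitative form. The main step is to show that a holomorphic sphere with $\max \|du\| > 1$ has a degeneration that is slower than the dilation.

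\begin{thm}\label{thm:slow}
Let $u : S^2 \to N$ be holomorphic, and suppose that $\kappa = \max \|du\| > 1$ is attained at $p$. Put $\delta = (1 - \kappa^{-2})^2$. Then $u$ has a simple degeneration at $p$ such that
\begin{equation}\label{slow}
|\dot u_t(z)|^2 \leq \left( 1 - \frac{\delta t^2}{4} \right) \frac{4|z|^2}{(t^2 + |z|^2)^2}
\end{equation}
for $0 \leq t \leq 1$ and $z \in \C \setminus \{0\}$.
\end{thm}

\begin{proof}
{\bf Step 1:} \emph{The path.} After applying an element of $G$, we may assume $u(p) = o$. Write $u = [v(z)]$, where $v$ is a polynomial of degree $d = \deg u$ without zeros and $v(0) = e$. Near $p$ we have $u = \exp(z \beta + O(z^2)) o$, where $\beta \in \pp^+$ is the image of the unit vector $\frac12 \p/\p(\re z)$. Choose a frame such that $\beta = \sum s_j E_j$ with $s_1 = \kappa$, and put $F = F_1$. Since $v'(0) \in \beta e + \C e$, (\ref{nilpotent}) gives
$$F v(0) = 0, \qquad F v'(0) = \kappa e.$$
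Hence $q(z) = F v(z)/(\kappa z)$ is a polynomial of degree at most $d-1$ with $q(0) = e$. For $0 \leq \lambda \leq 1$, define
$$v_\lambda = v - (1 - \lambda) q.$$
This polynomial has the same leading term as $v$. Since $F^2 = 0$, for $z \neq 0$ we have
$$v_\lambda(z) = \exp \left( - \frac{1 - \lambda}{\kappa z} F \right) v(z).$$
Thus $v_\lambda(z) \neq 0$ and $[v_\lambda(z)] \in N$. At the origin, $v_\lambda(0) = \lambda e$. In particular $v_0 = zw$ for a polynomial $w$ of degree $d-1$, and $v_\lambda = zw + \lambda q$. Because $Fq = 0$, we have
$$F w(0) = F v'(0) = \kappa e \neq 0,$$
so $w$ has no zeros. Any increasing diffeomorphism $\lambda(t)$ of $[0,1]$ therefore gives a simple degeneration $u_t = [v_{\lambda(t)}]$.

\vspace{2mm}

\noindent {\bf Step 2:} \emph{The speed.} Let
$$m(\lambda) = \kappa^2 - (\kappa^2 - 1) \lambda \in [1, \kappa^2].$$
Fix $z \in \C \setminus \{0\}$. We claim that
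\begin{equation}\label{speed}
\big| \p_\lambda [v_\lambda(z)] \big| \leq \frac{2 \kappa |z|}{\lambda^2 + m(\lambda) |z|^2}.
\end{equation}
If $Fv(z) = 0$ then the left side vanishes, so assume $Fv(z) \neq 0$. We suppress $z$ from $v$ and $v_\lambda$. For any $\zeta \in \C$, (\ref{nilpotent}) gives $|v - \zeta Fv| \geq |F(v - \zeta Fv)| = |Fv|$. Minimizing over $\zeta$, we obtain
\begin{equation}\label{wedge}
|v \wedge Fv| \geq |Fv|^2 > 0.
\end{equation}
Since $v_\lambda \wedge F v_\lambda = v \wedge Fv$, the speed is
$$\big| \p_\lambda [v_\lambda] \big| = \frac{|F^\#([v_\lambda])|}{\kappa |z|} = \frac{2 \kappa |z|}{P(\lambda)},$$
where
$$P(\lambda) = \frac{2 \kappa^2 |z|^2}{|F^\#([v_\lambda])|} = \frac{\kappa^2 |z|^2 \, |v_\lambda|^2}{|v \wedge Fv|}.$$
The last expression is a quadratic polynomial in $\lambda$. Its leading coefficient is $|Fv|^2/|v \wedge Fv|$, which is at most $1$ by (\ref{wedge}).

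We estimate $P$ at the two endpoints. Since $|F^\#| \leq 2$,
$$P(0) \geq \kappa^2 |z|^2.$$
For the other endpoint, apply Lemma \ref{lemma:growth} to the image under $u$ of the geodesic from $p$ to $z$, traversed at speed $1/\kappa$. This is where we use that $\kappa$ is the \emph{maximum} of $\|du\|$. The function $s \mapsto \sin (\min \{s, \pi/2\})$ is concave on $[0,\infty)$ and vanishes at $0$, and $\kappa > 1$. Hence
$$|F^\#(u(z))| \leq 2 \sin^2 \left( \tfrac12 \min \{\kappa \theta, \pi \} \right) \leq 2 \kappa^2 \sin^2 (\theta/2) = \frac{2 \kappa^2 |z|^2}{1 + |z|^2},$$
that is,
$$P(1) \geq 1 + |z|^2.$$
The function $P(\lambda) - \lambda^2 - m(\lambda)|z|^2$ is therefore concave in $\lambda$ and nonnegative at $\lambda = 0$ and $\lambda = 1$. It is nonnegative on $[0,1]$, which proves (\ref{speed}).

\vspace{2mm}

\noindent {\bf Step 3:} \emph{The parametrization.} Put $t = \lambda/\sqrt{m(\lambda)}$. Then
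$$\frac{dt}{d\lambda} = \frac{\kappa^2 + m}{2 m^{3/2}} > 0,$$
so this defines an increasing diffeomorphism of $[0,1]$, with $t \leq \lambda$. In terms of $t$, (\ref{speed}) becomes
$$|\dot u_t(z)| \leq \frac{2 \kappa \sqrt m}{\kappa^2 + m} \cdot \frac{2|z|}{t^2 + |z|^2}.$$
Finally,
$$\frac{4 \kappa^2 m}{(\kappa^2 + m)^2} = 1 - \left( \frac{(\kappa^2 - 1) \lambda}{\kappa^2 + m} \right)^2 \leq 1 - \frac{\delta t^2}{4},$$
and (\ref{slow}) follows.
\end{proof}

Combining this with the energy identity gives a gain that depends on neither the degree nor the target.

\begin{thm}\label{thm:gain}
There is a universal constant $c > 0$ with the following property. If $u : S^2 \to N$ is holomorphic and $\kappa = \max \|du\| > 1$, then there exists $U \in W^{1,2}(B_1, N)$ with boundary values $u$ such that
$$\En(U; B_1) \leq \En(\hat u; B_1) - c \left( 1 - \kappa^{-2} \right)^4.$$
\end{thm}

\begin{proof}
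Take the degeneration of Theorem \ref{thm:slow}. Fix a smooth function $\chi : \R \to [0,1]$ that equals $1$ on $(-\infty, 1]$ and $0$ on $[2, \infty)$. For $R \geq 2$, set
$$\sigma_R = 1 - \chi(|x|/R) (1 - \rho), \qquad U_R(x) = u_{\sigma_R(x)}(x/|x|).$$
Then $U_R = \hat u$ outside $B_{2R}$.

On $B_{2R} \setminus B_R$, we have $1 - \rho \leq C/R$ and $|\nabla \rho| \leq C/R^2$, so $|\nabla \sigma_R| \leq C/R^2$. There we also have $\sigma_R \geq 1/2$, whence $|\dot u_{\sigma_R}| \leq 2$ by (\ref{slow}). This annulus therefore contributes at most $C/R$ to the integral in (\ref{energyidentity}).

On $B_R$ we have $\sigma_R = \rho$. By (\ref{slow}) and Lemma \ref{lemma:model},
$$\int_{B_R} |\nabla \rho|^2 |\dot u_\rho|^2 \, dx \leq \int_{\R^3} \left( 1 - \frac{\delta \rho^2}{4} \right) \Phi \, dx = 8 \pi - c_0 \delta,$$
where $c_0 = \frac14 \int_{\R^3} \rho^2 \Phi \, dx > 0$ is universal. Since $\En(\hat u; B_{2R}) = 16 \pi d R$, Lemma \ref{lemma:energy} yields
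$$\En(U_R; B_{2R}) \leq \En(\hat u; B_{2R}) - c_0 \delta + \frac{C}{R}.$$
In particular, $U_R$ has finite energy. It is bounded and smooth away from two points, so it belongs to $W^{1,2}$.

Choose $R = C_1/\delta$, with $C_1 \geq 2$ a universal constant large enough that $C/R \leq c_0 \delta/2$. The rescaled map $U(x) = U_R(2Rx)$ then satisfies
$$\En(U; B_1) \leq \En(\hat u; B_1) - \frac{c_0 \delta}{4R} = \En(\hat u; B_1) - \frac{c_0}{4 C_1} \delta^2,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$a$]
If $\max \|du\| > 1$, then $\hat u$ is not minimizing by Theorem \ref{thm:gain}.
\end{proof}

\section{Stable links and generic singularities}

The remaining parts of Theorem \ref{thm:main} use two known results.

\begin{thm}[Burstall-Rawnsley-Salamon \cite{BRS}]\label{thm:BRS}
A stable harmonic map from $S^2$ to an irreducible Hermitian symmetric space of compact type is holomorphic or antiholomorphic.
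\end{thm}

\begin{thm}[Li {\cite[Theorem 1.3]{Li}}]\label{thm:Li}
Let $N$ be a closed real-analytic Riemannian manifold and $\Omega \subset \R^3$ a bounded smooth domain. There is a generic set of maps $\varphi \in C^\infty(\p \Omega, N)$ such that every minimizing map with boundary values $\varphi$ has a stable link at each singular point.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}$b$]
Reflections of $\R^3$ preserve minimality, so by Theorem \ref{thm:BRS} we may assume that $u$ is holomorphic. Part ($a$) gives $\|du\| \leq 1$, and Theorem \ref{thm:gap} shows that $u$ is a diagonal sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$c$]
Let $\varphi$ be as in Theorem \ref{thm:Li}, and let $U$ be a minimizer with these boundary values. By \cite{SU1, SU2}, $U$ is smooth on $\overline \Omega$ away from finitely many interior points. At each of these, the rescalings of $U$ converge smoothly on annuli to a unique cone \cite{Simon}, which is minimizing \cite{Luckhaus} and has a nonconstant link. The link is stable by Theorem \ref{thm:Li}, so part ($b$) applies.

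By Stokes' theorem, $\deg \varphi = \frac{1}{4\pi} \int_{\p \Omega} \varphi^* \omega_N$ is the sum of the degrees of the links. Each has absolute value at most $r$, which gives the lower bound on their number.
\end{proof}

\begin{rmk}
For $N = \C\PP^n$, the rank is one, and Theorem \ref{thm:main}$b$ gives a short proof of the holomorphic case of the classification in \cite{GGZ, Zheng}. For $N = \Gr(2,4)$, Zheng's result \cite{Zheng} that every minimizing link is holomorphic or antiholomorphic removes the stability hypothesis. Theorem \ref{thm:main}$b$ then excludes degree three, as well as every link of degree two other than a diagonal sphere.
\end{rmk}

\end{document}
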